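\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,tcolorbox,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sweep}{\textsc{Sweep}}

\title{Canonical Decompositions of Surfaces with Sublinear Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often a topological decomposition of prescribed shape has to cross a graph embedded on a surface of genus $g$. The classical constructions use $\Theta(g)$ curves and cross each edge $O(g)$ times in total. Our main result is that every surface can be decomposed into handles and at most two cross-caps by curves that, all together, cross each edge only $O(\sqrt g)$ times. Consequently, every surface has a cut graph of fixed shape that can be drawn with $O(\sqrt g\,n)$ crossings on top of any embedded graph with $n$ edges, which improves on the long-standing bound $O(gn)$. We also show that decompositions into handles sometimes need $\Omega(g^{1/3})$ crossings per edge. The proof schedules the cut-and-paste steps of the classification of surfaces inside a hierarchy of randomly chosen windows. As an application, we construct Riemannian metrics for which every embeddable graph can be drawn with $O(\sqrt g)$ shortest paths per edge, and we show that a power of $g$ is necessary.
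\end{abstract}

\section{Introduction}

\subparagraph*{Canonical decompositions and their length.}
Let $G$ be a graph with $n$ edges embedded on a closed surface $S$ of genus $g$. Many algorithms for such graphs begin by opening $S$ into a disk along a second graph, called a \emph{cut graph}. Its cost is its number of crossings with $G$, and its \emph{multiplicity} is the largest number of these crossings on a single edge of $G$. If the shape of the cut graph is left free, multiplicity one is easily achieved. But to build a homeomorphism between two surfaces, or to draw $G$ on a standard model of $S$, the shape has to be fixed before $G$ is known.

On orientable surfaces the usual choice is the canonical system of loops. Vegter and Yap~\cite{VY} and Lazarus, Pocchiola, Vegter and Verroust~\cite{LPVV} computed one with $O(gn)$ crossings. The non-orientable counterpart is due to Fuladi, Hubard and de Mesmay~\cite{FHM}: each of their $g$ loops crosses each edge at most $30$ times. The octagonal decomposition of Colin de Verdi\`ere and Erickson~\cite{CE} also has $O(gn)$ crossings, and this is the bound that Negami's conjecture on joint crossing numbers~\cite{Negami} predicts for every shape.

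For canonical systems of loops the bound $O(gn)$ is optimal~\cite{VY,LPVV}, but for a reason that has little to do with topology: all the loops have to travel to a common base point. For general shapes much less is known. Colin de Verdi\`ere, Hubard and de Mesmay~\cite{CHM}, adapting a counting argument of Guth, Parlier and Young~\cite{GPY}, proved that on random surfaces, where $g=\Theta(n)$, a cut graph of prescribed shape needs $n^{7/6-\varepsilon}$ crossings. The constructions above give $O(n^2)$ there. This leaves a basic question.

\begin{question}\label{q}
Is there a shape of cut graph, depending only on the surface, that can be realized with multiplicity $o(g)$ on top of every embedded graph?
\end{question}

Subquadratic total length is known in the related setting of hyperbolic surfaces when the shape is not controlled: Parlier~\cite{Parlier} finds pants decompositions of total length $O(g^{3/2}\log^{3/2}g)$. We are not aware of any previous construction answering Question~\ref{q}.

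\subparagraph*{Our results.}
We keep the canonical form of the surface and give up the base point. A \emph{handle} is a pair of two-sided simple closed curves crossing exactly once. A \emph{standard system of curves} on the orientable surface of genus $g$ consists of $g$ disjoint handles; it is also known as a canonical homology basis. On the non-orientable surface of genus $g$, it consists of $\lfloor (g-1)/2\rfloor$ handles and of one (for odd $g$) or two (for even $g$) one-sided simple closed curves, all disjoint. In both cases, the complement of a neighborhood of the system is a sphere with holes. We first show that such systems are sometimes long.

\begin{restatable}{theorem}{lowerthm}\label{t:lower}
For every $g\geq2$, there is a graph with $2g$ edges embedded on the orientable surface of genus $g$ that is crossed $\Omega(g^{4/3})$ times by every standard system of curves.
\end{restatable}

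Our main result is that, nevertheless, each edge only needs to meet a vanishing fraction of the curves.

\begin{restatable}{theorem}{mainthm}\label{t:main}
For every graph $G$ embedded on a closed surface of genus $g\geq 1$, orientable or not, there is a standard system of curves that crosses each edge of $G$ at most $O(\sqrt g)$ times in total.
\end{restatable}

Handles cannot be avoided in the non-orientable case, since an orienting loop of $G$ meets every member of a family of $g$ disjoint one-sided curves~\cite[Lemma~2.4]{FHM}. Linking the curves of Theorem~\ref{t:main} along a path answers Question~\ref{q}.

\begin{restatable}{corollary}{cutcor}\label{c:cut}
Every closed surface $S$ of genus $g\geq1$ has a cut graph $C_S$ with the following property. For every graph $G$ embedded on $S$, there is a homeomorphism $h$ of $S$ such that $h(C_S)$ crosses each edge of $G$ at most $O(\sqrt g)$ times.
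\end{restatable}

Our last result concerns the analogues of F\'ary's theorem introduced by Hubard, Kalu\v{z}a, de Mesmay and Tancer~\cite{HKMT}. A Riemannian metric on $S$ is \emph{$k$-universal} if every graph embeddable on $S$ has an embedding in which each edge is a concatenation of at most $k$ shortest paths. They constructed $O(g)$-universal metrics on orientable surfaces. Very recently, Bin, Fuladi, de Mesmay and Tinarrage~\cite{BFMT} proved that no constant $k$ works for all genera. We improve both bounds.

\begin{restatable}{theorem}{metricthm}\label{t:metric}
Every closed surface of genus $g\geq1$ has an $O(\sqrt g)$-universal metric. On the orientable surface of genus $g\geq 2$, a $k$-universal metric requires $k=\Omega(g^{1/24}/\sqrt{\log g})$.
\end{restatable}

The lower bound is the argument of~\cite{BFMT} combined with one additional counting lemma. We do not determine the optimal exponents: for standard systems on orientable surfaces, the worst-case multiplicity lies between $g^{1/3}$ and $g^{1/2}$. Our constants are absolute but very large.

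\subparagraph*{Main ideas and proof techniques.}
We start as in~\cite{FHM}, by removing a neighborhood of a spanning tree and cutting along a short orienting curve. This leaves an orientable surface with one boundary circle, which we describe by $2g$ auxiliary chords. The classical step, going back to Brahana~\cite{Brahana} and underlying~\cite{VY,LPVV}, picks two chords with alternating ends and splits off the handle that they span. The curves of this handle follow the boundary circle and may cross every edge of $G$, whence the multiplicity $O(g)$.

In the language of genome rearrangements, this step is a block interchange~\cite{Christie}, and we are looking for a sorting scenario in which each element takes part in few operations. Costs of this kind have been studied for reversals when the number of operations is unrestricted~\cite{PS}. Here the number of operations is dictated by the genus, and none may be wasted.

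The exponent $1/2$ comes from the birthday paradox. Cut the boundary into short intervals and distribute them at random among $K$ \emph{windows}. Each window then contains both ends of about $g/K^2$ chords. For $K\approx\sqrt g$, we may hope to process one chord in every window while crossing each edge $O(1)$ times, and thus to finish after $\sqrt g$ rounds.

There are two obstacles. First, the chords in a window need not span any handle. We therefore only \emph{activate} them, and let them wait until a partner is activated. Waiting chords do not alternate, which lets us choose later windows that never separate their ends. Second, the windows are glued together along many arcs, and this creates handles that belong to no window. We control these by building the windows hierarchically. A window at level $i$ has only $O(i^4)$ intervals and calls its subwindows in two rounds, so that the polynomial cost of gluing is absorbed by the cost $2^i$ of the recursion. For this to work, we carry through the induction a family of short arcs that connect the boundary components of each piece while avoiding the handles already found.

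\subparagraph*{Outline.}
Section~\ref{s:pre} contains the preliminaries. We prove Theorem~\ref{t:lower} in Section~\ref{s:lower} and Theorem~\ref{t:main} in Section~\ref{s:main}. Section~\ref{s:app} derives Corollary~\ref{c:cut} and Theorem~\ref{t:metric}.

\section{Preliminaries}\label{s:pre}

We refer to Mohar and Thomassen~\cite{MT} for background on embedded graphs. Graphs may have loops and multiple edges, and embeddings need not be cellular. Curves avoid the vertices of $G$ and cross its edges transversely.

\subparagraph*{Surfaces and arcs.}
An \emph{arc} is a simple path that meets the boundary of the surface exactly in its two ends. By a \emph{bordered surface} we mean a compact orientable surface $Y$, possibly disconnected, each component of which has a boundary. Its genus $g(Y)$ is the sum of the genera of its components. We use the following consequences of Euler's formula without further comment.
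\begin{itemize}
\item The genus of a subsurface of $Y$ is at most $g(Y)$, and cutting along a separating closed curve preserves the genus.
\item Attaching a band, or gluing two boundary intervals, increases the genus by at most one.
\item Cutting along an arc between two distinct boundary circles merges these circles, and preserves the genus and the number of components.
\end{itemize}

A \emph{handle system} of $Y$ is a family of $g(Y)$ disjoint handles in its interior. A \emph{connecting system} is a family of disjoint arcs, called \emph{connectors}, which forms a spanning tree on the boundary circles of each component of $Y$. Cutting along it preserves the genus and leaves one boundary circle per component. A \emph{scaffold} consists of a handle system and a connecting system that are disjoint from each other.

Our bordered surfaces come with a finite family of disjoint arcs called \emph{strands}, which are pieces of the edges of $G$. An \emph{$(a,b)$-scaffold} is a scaffold such that every strand crosses the handle system at most $a$ times in total, and crosses each individual connector at most $b$ times.

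\subparagraph*{Chords and peeling.}
Let $\Sigma$ be a bordered surface with a single boundary circle, which we call the \emph{front}. There is a family of $2g(\Sigma)$ disjoint arcs, disjoint from the strands, that cuts $\Sigma$ into a disk. Indeed, extend the strands to a family of disjoint arcs cutting $\Sigma$ into disks, repeatedly discard an arc lying between two distinct disks, and take parallel copies of the arcs that remain. We call these copies \emph{chords}.

Two chords \emph{interleave} if their ends alternate along the front. The front together with pairwise non-interleaving chords has a neighborhood of genus zero. In particular, some two chords interleave unless $\Sigma$ is a disk.

To \emph{peel} two interleaving chords is to remove a thin neighborhood of their union with the front. This neighborhood consists of a collar $S^1\times[0,1]$ of the front, with two bands attached to $S^1\times\{1\}$. It has genus one and two boundary circles. Every strand and every other chord meets it in two \emph{vertical} segments $\{x\}\times[0,1]$, one at each end. What remains is a surface of genus $g(\Sigma)-1$ with a new front, and the remaining chords cut it into a disk.

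The next lemma is the classical linear bound.

\begin{lemma}\label{l:linear}
Every bordered surface $Y$ with strands has a $(4g(Y),0)$-scaffold.
\end{lemma}

\begin{proof}
Extend the strands to a family of disjoint arcs cutting $Y$ into disks. These arcs connect all the boundary circles of each component, so parallel copies of some of them form a connecting system disjoint from the strands. Cut along it, choose chords in each component, and peel pairs of chords until only disks remain.

In each peeled region, close up the core of one band along $S^1\times\{1/3\}$, and the core of the other along $S^1\times\{2/3\}$, reaching these circles by vertical segments. The two curves cross exactly once, and each of them crosses a strand at most twice. We obtain $g(Y)$ disjoint handles.
\end{proof}

\subparagraph*{Clusters.}
The following lemma cuts a circle into few intervals while keeping together the ends of non-interleaving chords.

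\begin{lemma}\label{l:clusters}
Let $P$ be a family of pairwise non-interleaving chords on a circle, and let $k\geq1$ other points of the circle be marked. One can divide the circle into at most $9k$ intervals and group them into \emph{clusters} of one or two intervals, so that no interval has a mark in its interior and each chord of $P$ has both ends in the same cluster. The division points other than the marks can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Call a chord \emph{splitting} if there are marks on both of its sides, and put two splitting chords in the same class if they induce the same bipartition of the marks. These bipartitions do not cross, so there are at most $2k$ classes.

The chords of a class are nested. The strip between its two extreme chords meets the circle in two intervals without marks. A chord of $P$ with an end in these intervals has both ends in them, and if it is splitting then it belongs to the class. Thus the strips of different classes are disjoint. Enlarge the two intervals of each strip very slightly and make them a cluster. Divide the circle at the marks and at the ends of these intervals, and make each remaining interval a cluster. There are at most $k+8k$ division points.

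Each splitting chord has both ends in the cluster of its class. Any other chord of $P$ has a side without marks. This side contains no end of a splitting chord, hence no division point, so both ends of the chord lie in one interval.
\end{proof}

\subparagraph*{Orienting curves.}
We reduce non-orientable surfaces to orientable ones with a result of Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW}, in the form given in~\cite[Lemmas~2.1 and~2.7]{FHM}.

\begin{lemma}\label{l:orienting}
Let $G$ be embedded on a closed non-orientable surface of odd genus $g$. There is a one-sided simple closed curve that crosses each edge at most twice and cuts the surface into an orientable surface of genus $(g-1)/2$ with one boundary circle.
\end{lemma}

\section{A Lower Bound for Standard Systems}\label{s:lower}

In this section we apply the counting method of~\cite{GPY,CHM} to standard systems.

\lowerthm*

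\begin{proof}
Consider the cellular embeddings with one vertex and one face. Removing a disk around the vertex turns the $2g$ edges into chords of a surface $\Sigma$ with one boundary circle. After labelling the $4g$ ends in cyclic order, the embedding is described by a perfect matching of the labels. By a formula of Harer and Zagier~\cite{HZ}, the number of matchings that arise is
\[
\frac{(4g-1)!!}{2g+1}=g^{2g}e^{O(g)}.
\]
Suppose that each of these embeddings has a standard system with at most $L$ crossings. We bound the number of matchings in terms of $L$.

Let $T_1,\dots,T_g$ be thin neighborhoods of the handles. They are one-holed tori, and their complement $V$ in $\Sigma$ is a sphere with $g+1$ holes. Isotope the chords so as to minimize their number of crossings with the circles $\partial T_j$, and let $n_j$ be the number of crossings on $\partial T_j$. Then $\sum_j n_j\leq 2L$. Since the chords cut $\Sigma$ into a disk, we have $n_j\geq2$, and so $L\geq g$. By minimality, and since the chords are non-separating, no piece of a chord cuts a disk off $V$ or off a torus $T_j$.

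There are at most $L+2g$ pieces in $V$, and they fall into at most $3g$ classes of parallel arcs. Collapsing the holes and keeping one arc per class gives a connected planar map with at most $3g$ edges. There are $e^{O(g)}$ rooted maps of this kind~\cite{TutteCensus}, at most $\binom{L+5g}{3g}$ choices for the sizes of the classes, and $4g$ choices for the labelling of the ends.

In $T_j$, the pieces fall into at most three parallel classes, which appear around $\partial T_j$ in the order $xyzx^{-1}y^{-1}z^{-1}$. The way they match the $n_j$ boundary points is determined by a starting point and the sizes of two classes, so there are at most $n_j^3$ possibilities. By the inequality of arithmetic and geometric means, $\prod_j n_j^3\leq(2L/g)^{3g}$.

These data determine the matching of the $4g$ ends. Therefore
\[
g^{2g}\leq e^{O(g)}\binom{L+5g}{3g}\Big(\frac{2L}{g}\Big)^{3g}\leq e^{O(g)}\Big(\frac Lg\Big)^{6g},
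\]
which gives $L=\Omega(g^{4/3})$.
\end{proof}

\section{Standard Systems of Multiplicity \texorpdfstring{$O(\sqrt g)$}{O(sqrt g)}}\label{s:main}

This section is devoted to our main theorem.

\mainthm*

Section~\ref{s:glue} shows how to assemble scaffolds. Section~\ref{s:algo} describes the order in which we peel the chords, and Section~\ref{s:cost} bounds the resulting multiplicity.

\subsection{Gluing Scaffolds}\label{s:glue}

The point of the next lemma is that both parameters increase additively.

\begin{lemma}\label{l:glue}
Let $Y$ be a bordered surface with strands. Let $\Gamma$ be a family of at most $\beta$ disjoint arcs that crosses each strand at most four times in total, and let $Y'$ be obtained by cutting $Y$ along $\Gamma$. Assume that $Y'$ has at most $\beta$ boundary circles. Assume also that $Y'$ has a scaffold such that each strand of $Y$ crosses the handle system at most $a$ times and each connector at most $b$ times. Then $Y$ has an $\big(a+O(\beta^2(b+1)),\,b+8\big)$-scaffold.
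\end{lemma}

\begin{proof}
We view the scaffold of $Y'$ as drawn in $Y$, with the ends of its connectors in general position. Let $\Lambda$ be the graph formed by $\partial Y$, the arcs of $\Gamma$ and these connectors. The faces of $\Lambda$ are the components of $Y'$ cut along its connectors, so each of them has a single boundary circle. Hence $\Lambda$ is connected within each component of $Y$.

\textbf{The new connectors.} Choose one end of each arc of $\Gamma$. Whenever a connector of $Y'$ ends on an arc of $\Gamma$, reroute it to run alongside that arc up to $\partial Y$, next to the chosen end. On each side of the arc the rerouted ends are nested, so they remain disjoint. The rerouted connectors and the arcs of $\Gamma$ form at most $2\beta$ disjoint arcs of $Y$, each crossing a strand at most $b+8$ times. By the connectivity of $\Lambda$, they connect all the boundary circles of each component of $Y$. We select a connecting system of $Y$ among them.

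\textbf{The new handles.} Let $Y_1$ be the complement of a thin open neighborhood of $\Lambda$. We may assume that $Y_1$ contains the old handles and avoids the new connectors. It has genus $g(Y')$, and each of its components has one boundary circle. Let $Y_2$ be the complement of an even thinner open neighborhood of $\partial Y$ and of the new connectors. It has genus $g(Y)$ and contains $Y_1$ in its interior. The boundary circles of $Y_1$ are separating, so the closure $Z$ of $Y_2\setminus Y_1$ is a bordered surface with
\[
g(Z)=g(Y)-g(Y')\leq\beta .
\]
A strand crosses $\partial Y_1$ at most $2+2(4+\beta b)$ times, and $\partial Y_2$ at most $2+4\beta(b+8)$ times. It therefore meets $Z$ in $O(\beta(b+1))$ arcs. Taking all these arcs as the strands of $Z$, Lemma~\ref{l:linear} gives a handle system of $Z$ that crosses each strand of $Y$ at most $O(\beta^2(b+1))$ times. Together with the old handles, it forms a handle system of $Y$ that avoids the new connectors.
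\end{proof}

\subsection{The Sweeping Algorithm}\label{s:algo}

We now fix a bordered surface $\Sigma$ of genus $g$ with one boundary circle, with its strands and its $2g$ chords. Each chord is either \emph{fresh} or \emph{active}. Initially all the chords are fresh, and only active chords are ever peeled.

\subsubsection{Windows and boxes}

A \emph{window} is a non-empty union of finitely many disjoint closed intervals of the front, whose endpoints are not ends of strands or chords. A chord is \emph{inside} a window if both of its ends belong to it, and \emph{outside} if neither does.

Suppose that we peel two chords that are both inside a window $W$, or both outside it. The vertical segments above the endpoints of $W$ delimit the part of the peeled region \emph{swept} by $W$. This part consists of the rectangles $W\times[0,1]$, together with the two bands if the chords are inside $W$. It meets the new front in a compact one-dimensional manifold with as many endpoints as $W$. Since the new front is a single circle, this manifold is again a window, with the same number of intervals. We keep calling it $W$. The ends of strands and of the remaining chords that were in $W$ stay in $W$.

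The region swept by $W$ during several consecutive steps is called a \emph{box}. It is a bordered surface, bounded by the initial and final positions of $W$ and by the vertical sides traced by the endpoints of $W$. Every boundary circle contains such a side. Thus, if $W$ has $\beta$ intervals, the box has at most $2\beta$ boundary circles. The strands of the box are the vertical pieces of the strands of $\Sigma$ that it contains, one for each end in $W$. Lengthening a box by a collar does not change it as a surface with strands.

The \emph{active genus} $\gamma(W)$ is the genus of the surface made of thin rectangles along $W$ and thin bands along the active chords inside $W$. It is not affected by peeling chords outside $W$. To \emph{clean} $W$, we remove a collar of the front and then, as long as two active chords inside $W$ interleave, we peel them. Interleaving always refers to the whole current front.

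\begin{lemma}\label{l:clean}
The box swept by $W$ while it is being cleaned has genus at most the initial value of $\gamma(W)$. After the cleaning, $\gamma(W)=0$.
\end{lemma}

\begin{proof}
The box is built by alternately adding collars along $W$ and bands along active chords inside $W$. It is therefore homeomorphic to a subsurface of the surface that defines $\gamma(W)$. At the end, the active chords inside $W$ do not interleave, so their union with the front has a neighborhood of genus zero.
\end{proof}

\subsubsection{Dividing a window}

We set $s=1000$ and $B=s^6$, and for $i\geq0$ we define
\[
\beta_i=B(i+1)^4,\qquad m_i=Bs^{2i}\Big(2-\frac1{i+1}\Big),\qquad n_i=(2s)^i .
\]
A window $W$ is \emph{ready for level $i$} if it has at most $\beta_i$ intervals, if $\gamma(W)=0$, and if at least $m_i$ fresh chords are inside it. It is essential that $m_i=O(s^{2i})$: losing a constant factor at every level would change the exponent in Theorem~\ref{t:main}.

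\begin{lemma}\label{l:divide}
Let $i\geq1$ and let $W$ be a window with at most $\beta_i$ intervals. Assume that no two active chords inside $W$ interleave, and that $m\geq m_i-n_i$ fresh chords are inside $W$. Then $W$ can be cut into at most $18\beta_i$ intervals, which can be distributed among windows $W_1,\dots,W_s$ so that
\begin{enumerate}
\item every active chord inside $W$ is inside one of the windows $W_j$, and
\item every $W_j$ is ready for level $i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, we only consider chords inside $W$. Note that $m\geq Bs^{2i}\geq\beta_i$. Put a mark in each component of the complement of $W$. Add at most $\beta_i$ further marks, in general position, so that at most $\lceil 2m/\beta_i\rceil\leq 3m/\beta_i$ ends of fresh chords lie between two consecutive marks. Apply Lemma~\ref{l:clusters} to the active chords and these marks, with division points in general position. We get at most $18\beta_i$ intervals, and the intersection of each of them with $W$ is an interval or is empty. We keep these intersections. Each cluster contains at most $6m/\beta_i$ ends of fresh chords.

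Assign each cluster to one of $W_1,\dots,W_s$, uniformly and independently at random. The first property always holds, and so does $\gamma(W_j)=0$. We fix $j$ and consider the two remaining conditions.

Let $X$ be the number of intervals assigned to $W_j$. Since a cluster has at most two intervals, $\mathbb E X\leq18\beta_i/s$ and $\operatorname{Var}X\leq36\beta_i/s$. Moreover, $\beta_{i-1}\geq\beta_i/16\geq \mathbb EX+\beta_i/25$. By Chebyshev's inequality,
\[
\Pr[X>\beta_{i-1}]\leq \frac{36\cdot 25^2}{s\beta_i}\leq\frac{23}{B}.
\]

Let $F$ be the number of fresh chords inside $W_j$. Each fresh chord is inside $W_j$ with probability at least $1/s^2$. Two of these events are independent unless the chords have ends in a common cluster, so $\operatorname{Var}F\leq m\cdot12m/\beta_i$. With $\varepsilon=1/(4(i+1)^2)$, we obtain
\[
\Pr\big[F<(1-\varepsilon)m/s^2\big]\leq\frac{12s^4}{\varepsilon^2\beta_i}=\frac{192s^4}{B}.
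\]
Both $2\varepsilon$ and $n_i/(Bs^{2i})$ are at most $1/(2(i+1)^2)$. Hence
\[
\frac{(1-\varepsilon)m}{s^2}\geq Bs^{2i-2}\Big(2-\frac1{i+1}-\frac1{(i+1)^2}\Big)\geq Bs^{2i-2}\Big(2-\frac1i\Big)=m_{i-1}.
\]
The probability that some $W_j$ is not ready is thus at most $s(23+192s^4)/B<1/2$.
\end{proof}

\subsubsection{The recursion}

\begin{tcolorbox}
\textbf{The procedure $\Sweep_i(W)$}, for a window $W$ that is ready for level $i$.
\begin{itemize}
\item \textbf{If $i=0$:} activate one fresh chord inside $W$, and clean $W$.
\item \textbf{If $i\geq1$:} clean $W$, and then perform the following \emph{round} twice.
\begin{itemize}
\item \textbf{Step 1.} Divide $W$ into $W_1,\dots,W_s$ using Lemma~\ref{l:divide}.
\item \textbf{Step 2.} Call $\Sweep_{i-1}(W_j)$ for $j=1,\dots,s$, one after the other.
\item \textbf{Step 3.} Clean $W$.
\end{itemize}
\end{itemize}
\end{tcolorbox}

\begin{lemma}\label{l:correct}
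The call $\Sweep_i(W)$ is well defined. It only activates and peels chords inside $W$, it activates exactly $n_i$ chords, and it ends with $\gamma(W)=0$. Each time it cleans $W$, it does so with $\gamma(W)\leq18\beta_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, activating a chord adds one band, so $\gamma(W)\leq1$ before the cleaning, and the claims follow from Lemma~\ref{l:clean}.

Let $i\geq1$. Each round starts right after a cleaning of $W$, and activates $sn_{i-1}=n_i/2$ chords. So the hypotheses of Lemma~\ref{l:divide} hold at the start of both rounds. The call on $W_j$ only touches chords that are inside $W_j$, hence inside $W$ and outside the other windows $W_{j'}$. It does not change the number of intervals, the active genus or the fresh chords of these other windows. Thus each $W_j$ is still ready when its turn comes, and all of them have active genus zero at the end of Step~2.

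At that moment, every active chord inside $W$ is inside some $W_j$. The surface that defines $\gamma(W)$ is therefore obtained from those that define the $\gamma(W_j)$ by gluing at most $18\beta_i$ pairs of intervals. This shows that $\gamma(W)\leq18\beta_i$ in Step~3. After this step, $\gamma(W)=0$ by Lemma~\ref{l:clean}.
\end{proof}

\subsection{Bounding the Multiplicity}\label{s:cost}

\begin{lemma}\label{l:cost}
The box swept by $W$ during the call $\Sweep_i(W)$ has an $(O(2^i),16i)$-scaffold.
\end{lemma}

\begin{proof}
We construct an $(a_i,16i)$-scaffold by induction on $i$. For $i=0$ the box has genus at most one, and Lemma~\ref{l:linear} allows $a_0=4$.

Let $i\geq1$. The box is a stack of five layers, of which three are swept during a cleaning and two during Step~2. By Lemmas~\ref{l:clean}, \ref{l:correct} and~\ref{l:linear}, each cleaning layer has a $(72\beta_i,0)$-scaffold.

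Consider a layer swept during Step~2. The common endpoints of the windows $W_j$ trace at most $18\beta_i$ vertical arcs, which are disjoint from the strands. They cut the layer into the boxes of the $s$ recursive calls, lengthened by collars, and these have at most $36\beta_i$ boundary circles in total. Each strand of the layer lies in exactly one of these boxes. By the induction hypothesis and Lemma~\ref{l:glue}, the layer has an
\[
\big(a_{i-1}+O(\beta_i^2\,i),\ 16i-8\big)\text{-scaffold}.
\]

The five layers are separated by four positions of $W$. These form at most $4\beta_i$ arcs, and cross each strand of the box exactly four times. The layers have at most $10\beta_i$ boundary circles in total, and each strand has exactly one piece in each layer. A second application of Lemma~\ref{l:glue} gives an $(a_i,16i)$-scaffold of the box, with
\[
a_i=2a_{i-1}+O(\beta_i^2\,i)=2a_{i-1}+O(i^9).
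\]
Since $\sum_i i^9 2^{-i}$ converges, $a_i=O(2^i)$.
\end{proof}

\subparagraph*{The proof of the main theorem.}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{The surface is orientable.} Add edges to make $G$ connected, and remove an open disk neighborhood of a spanning tree. We get a surface $\Sigma$ of genus $g$ with one boundary circle, which meets each edge in at most one arc. We take these arcs as strands and choose $2g$ chords. Let $W$ be the front minus a short open interval that contains no ends. Every chord is inside $W$, and $\gamma(W)=0$.

As long as the number $m$ of fresh chords is at least $m_0$, we call $\Sweep_i(W)$ for the largest $i$ such that $m_i\leq m$. By Lemma~\ref{l:correct}, the window $W$ is ready each time. Finally, we activate the fewer than $m_0$ remaining fresh chords and clean $W$. This sweeps a last box, of genus at most $m_0$. No interleaving chords are then left, so exactly $g$ pairs have been peeled.

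If $r$ pairs are peeled while one of these boxes is swept, the region removed from $\Sigma$ has genus $r$ and two boundary circles. The box is obtained from this region by deleting a vertical strip that joins the two circles, so it also has genus $r$. Hence the handle systems of the boxes together form a standard system of curves.

Each call at level $i$ activates $n_i$ chords out of fewer than $m_{i+1}$, so there are at most $m_{i+1}/n_i=O((s/2)^i)$ such calls. Level $i$ only occurs if $s^{2i}\leq m_i\leq 2g$. Each edge of $G$ gives at most two strands in each box. By Lemma~\ref{l:cost}, and by Lemma~\ref{l:linear} for the last box, the number of crossings on an edge is at most
\[
O(1)+\sum_{i:\;s^{2i}\leq 2g}O\big((s/2)^i\cdot2^i\big)=O(\sqrt g).
\]

\textbf{The surface is non-orientable.} Suppose first that $g$ is odd. Cut along the curve given by Lemma~\ref{l:orienting} and collapse the boundary circle to a new vertex. This gives a graph on the closed orientable surface of genus $(g-1)/2$, in which each edge of $G$ has become at most three edges. The handles provided by the orientable case avoid the new vertex. Together with the one-sided curve, they form the required system.

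If $g$ is even, add edges to make $G$ cellularly embedded. Its dual graph contains a one-sided cycle, which crosses each edge at most once. Cutting along this cycle and collapsing the boundary to a vertex reduces the problem to the odd genus $g-1$, with each edge split into at most two.
\end{proof}

\section{Cut Graphs and Universal Metrics}\label{s:app}

\subsection{A Cut Graph of Fixed Shape}

The graph $C_S$ is a path $u_1\dots u_r$ with loops attached to its vertices. If $S$ is orientable, then $r=g$, and each $u_j$ carries two two-sided loops whose ends appear in the order $abab$ on the left of the path. If $S$ is non-orientable, then $r=\lfloor(g-1)/2\rfloor+1$, and $u_1$ carries instead one one-sided loop if $g$ is odd, and two one-sided loops in the order $aabb$ if $g$ is even.

\cutcor*

\begin{proof}
Start from the system of Theorem~\ref{t:main}. It cuts each edge of $G$ into $O(\sqrt g)$ pieces. If it has two one-sided curves, join them by a simple path that avoids the other curves and crosses each piece at most once, and drag one curve along this path until it touches the other. We now have $r$ disjoint bouquets of loops, of total multiplicity $O(\sqrt g)$. Each has a thin neighborhood $T_j$ with one boundary circle. The complement of the bouquet in $T_j$ is an annulus, which $G$ crosses in radial segments.

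Collapse each $T_j$ to a vertex. This gives a graph on the sphere, in which each edge of $G$ has become $O(\sqrt g)$ edges. Add edges to make this graph connected. The boundary of a thin neighborhood of a spanning tree is a simple closed curve that crosses each edge at most twice. It can be diverted to pass once through each collapsed vertex, without new crossings. Discarding one of its portions, we obtain disjoint paths that link the $T_j$ in a row, starting with the non-orientable one if there is one.

In each annulus, extend the one or two incoming paths to a corner of the bouquet, as prescribed by $C_S$. Either order of the two paths can be obtained, and each extension needs at most two turns around the annulus. This adds $O(1)$ crossings per radial segment. The resulting graph has one face and the same embedding scheme as $C_S$, so it is the image of $C_S$ under a homeomorphism.
\end{proof}

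\subsection{Universal Metrics}

For the lower bound in Theorem~\ref{t:metric} we need to count piecewise shortest curves.

\begin{lemma}\label{l:count}
For any Riemannian metric on the closed orientable surface of genus $g\geq2$, the closed curves made of at most $k$ shortest paths fall into $g^{O(k)}$ free homotopy classes.
\end{lemma}

\begin{proof}
Fix a point $o$, and a shortest path $\sigma_x$ from $o$ to each point $x$. A curve as in the statement is freely homotopic to a product of at most $k$ loops of the form $\sigma_xp\sigma_y^{-1}$, where $p$ is a shortest path from $x$ to $y$. It suffices to show that these loops represent $g^{O(1)}$ elements of the fundamental group.

A proper subpath of a shortest path is the unique shortest path between its ends. It follows that each such loop is either contractible or simple, and that the intersection of two shortest paths has at most two components. Hence two of the simple loops cross at most $18$ times after a small perturbation. We view them as arcs on the surface punctured at $o$. By a theorem of Przytycki~\cite{Przytycki}, for fixed $t$, a family of pairwise non-homotopic essential simple arcs that pairwise cross at most $t$ times has size $O(|\chi|^{t+1})$, where $\chi$ is the Euler characteristic of the punctured surface. Taking $t=18$ proves the claim.
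\end{proof}

\metricthm*

\begin{proof}
\textbf{The upper bound.} Subdivide $C_S$ if necessary, so that its face has at least four sides. The surface $S$ is the union of a disk for this face, a band across each edge, and a disk around each vertex of $C_S$. Realize the first disk as a regular Euclidean polygon of diameter $1$, and each band as a flat rectangle of length $10$ glued to two of its sides. Call their union $N$. Let $\Pi$ be the convex hull of the middle halves of the sides of the polygon, and let $N'$ be the union of $\Pi$ with the corresponding lengthwise middle halves of the rectangles. Choose a compact neighborhood $N''$ of $N'$ in the interior of $N$, and a smooth metric on $S$ that agrees with the flat one on $N''$. Multiply it by a smooth factor that is at least $1$, equals $1$ on $N'$, and is so large elsewhere that every path from $N'$ to the complement of $N''$ is longer than $1$.

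We claim that a straight segment in $N'$ of length at most $1$ is a shortest path. A shorter path with the same ends would stay in $N''$, and would also be shorter for the flat metric. Together, the two paths miss some cross-section of every rectangle. Cutting $N$ along these cross-sections gives a flat disk that can be laid out in the plane, where straight segments are shortest. This is a contradiction.

Now let $G$ be embedded on $S$. By Corollary~\ref{c:cut}, after a homeomorphism, $G$ lies in $N'$ and each edge passes through $O(\sqrt g)$ rectangles, along straight lengthwise segments. Each passage consists of ten shortest paths. It remains to straighten $G\cap\Pi$. Extend it to a cell decomposition of $\Pi$ and take the second barycentric subdivision. This splits each edge into four and gives a triangulation in which no interior edge joins two boundary vertices. By Tutte's theorem~\cite{TutteDraw}, in the form given by Floater~\cite{Floater}, such a triangulation has a straight-line embedding in the convex polygon $\Pi$ with its boundary fixed. Each edge of $G$ now consists of $O(\sqrt g)$ shortest paths.

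\textbf{The lower bound.} We follow Bin, Fuladi, de Mesmay and Tinarrage~\cite{BFMT}, and use three facts from their article.
\begin{enumerate}
\item There are $g^ge^{O(g)}$ homeomorphism types of pants decompositions. In a $k$-universal metric, each of them is realized by curves made of at most $4k$ shortest paths, and any two such curves have intersection number $O(k^2)$ \cite[Lemma~9 and its proof]{BFMT}.
\item Let $\mathcal F$ be a non-empty family of independent sets of size $r$ in a graph with $M$ vertices. It has a subfamily $\mathcal L$ with $|\mathcal L|\geq e^{-r}|\mathcal F|$ such that two independent uniform members of $\mathcal L$ are joined by at most $r\log^2(M/r)$ edges on average \cite[Proposition~12]{BFMT}.
\item The pants decompositions that cross a given one at most $L$ times realize at most $\binom{L+6g-6}{6g-6}$ types \cite[Proposition~10]{BFMT}.
\end{enumerate}
Choose one realization of each type as in the first fact. Form the graph whose vertices are the homotopy classes of the curves used, two classes being adjacent when their intersection number is positive. By Lemma~\ref{l:count}, it has $M\leq g^{O(k)}$ vertices. We apply the second fact with $r=3g-3$. By averaging and Markov's inequality, some member of $\mathcal L$ crosses each of at least half of the members of $\mathcal L$ at most $L=O(k^4g\log^2g)$ times. The third fact then yields $g^g\leq e^{O(g)}(k^4\log^2g)^{6g}$, that is, $k=\Omega(g^{1/24}/\sqrt{\log g})$.
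\end{proof}

\end{document}
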